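# Beyond two spinons: the dominant form factors of the thermal Lieb–Liniger gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the size of the form factors that carry the field-field correlator of the repulsive Lieb–Liniger gas, at every coupling and every positive temperature. Outside a set of intermediate states of vanishing spectral weight, the squared form factor on a ring of length $L$ equals $e^{-Lm+o(L)}$. We give $m$ as an explicit functional of the shift function between the two states. For the Tonks–Girardeau gas in the Gibbs ensemble, $m$ is an explicit constant, approximately $1.581$, times the particle-number variance per unit length, and $e^{Lm+o(L)}$ terms are necessary and sufficient to saturate the spectral sum. At all couplings, two-spinon states dressed with a subextensive number of particle-hole pairs carry a vanishing share of the weight.

## I. Introduction

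The Bethe ansatz provides the eigenstates of the Lieb–Liniger gas and the matrix elements of the Bose field between them [1,2]. A correlation function then becomes a sum over intermediate states. At infinite coupling this sum is a Fredholm determinant, whose asymptotics are known in detail [2,3]. At finite coupling it is usually truncated [4], so one needs to know which terms matter and how many there are.

For the ground state, Panfil and Sant'Ana identified two-spinon states, that is, two holes in an $(N+1)$-particle state, as the leading family [5]. Sant'Ana and Liu extended this scheme to the thermal Tonks–Girardeau gas [6]. They argued that two spinons dominate at low temperature because every added particle-hole pair reduces the form factor. They also conjectured that the prefactor of these form factors decays exponentially in $N$.

Other work points to a much larger set of relevant states. Chernowitz and Gamayun found exponentially small diagonal overlaps between shifted free-fermion states at finite entropy [7]. Essler and de Klerk found that typical field form factors are superexponentially small, so that rare ones must carry the sum [8]. Orlov, Sharipov and Ilievski computed suppression rates for particular states of a massless boson [9]. Closest to this paper, Senese and Essler sampled the spectral sum by Monte Carlo [10]. They observed that the relevant terms have size $e^{-Lm}$, with $m$ positive and below the entropy density, and that they contain extensively many particle-hole pairs. We know of no proof of this scaling and no formula for $m$, even at infinite coupling.

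Here we prove the scaling and compute the exponent. In the Gibbs ensemble,

$$m=\int du\,\rho(u)\,[1-\vartheta(u)]\,H(F(u)),\tag{1}$$

where $\rho$ is the root density, $\vartheta$ the filling, $F$ the shift function between the two states, and $H(\nu)$ the Shannon entropy of the weights $\sin^2(\pi\nu)/\pi^2(b+\nu)^2$, $b\in\mathbb Z$. We also obtain the exponent for the smooth representative states used in numerical work. It follows that the two-spinon dominance of Ref. [6] does not survive the thermodynamic limit at any positive temperature.

Several ingredients have precedents. Squared Cauchy minors are the weights of Gaudin's two-component lattice plasma [11]. Shannon entropies of fermionic states were related to log-gas energies in Ref. [12], and a root-of-unity Cauchy matrix is used for the Ising chain in Ref. [13]. Locality of the entropy of determinantal processes was proved by Mészáros [14].

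Section II introduces the model and its thermal states, and Sec. III the form factors. Section IV contains the main theorems and their proofs, and we conclude in Sec. V. Appendix A derives two exact sum rules that control the shift function. Appendix B treats the statistics of thermal states.

## II. The theory

We consider $N$ bosons on a ring of length $L$, with

$$\mathcal H=-\sum_j\partial_j^2+2\gamma\sum_{j<k}\delta(x_j-x_k),\qquad 0<\gamma\le\infty .$$

Put $\theta(u)=2\arctan(u/\gamma)$ and $K=\theta'$. Both vanish at $\gamma=\infty$. The counting function of a set of rapidities $\lambda$ is

$$z_\lambda(u)=\frac1{2\pi}\Big[Lu+\sum_j\theta(u-\lambda_j)\Big]+\frac{1+(-1)^N}{4}.$$

Each set $A\subset\mathbb Z$ of $N$ *labels* determines a unique real solution of the Bethe equations $z_\lambda(\lambda_a)=a$, $a\in A$. The corresponding states have energy $E_\lambda=\sum_a\lambda_a^2$ and form an orthonormal basis [15,16]. From the definition,

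$$L\le2\pi z_\lambda'\le L+2N/\gamma,\qquad|z_\lambda''|\le CN,\qquad|\lambda_a-2\pi a/L|\le\pi(N+1)/L.\tag{2}$$

Given a constant $C_0$, we call a state *regular* if

$$N\ge L/C_0,\qquad\sum_a(1+\lambda_a^6)\le C_0L,\qquad\max_{a\in A}|a|\le L\log L.$$

Throughout, $L$ is large and $C$ denotes constants independent of $L$ and of the states.

### A. Thermal equilibrium

Fix an inverse temperature $0<\beta<\infty$ and a chemical potential $\eta$. The Yang–Yang equations

$$\varepsilon=u^2-\eta+\frac{K*\log(1-\vartheta)}{2\pi\beta},\qquad\vartheta=\frac1{1+e^{\beta\varepsilon}},\qquad\rho=\vartheta\rho_t,\qquad\rho_t=\frac{1+K*\rho}{2\pi}\tag{3}$$

have an even solution with $\varepsilon-u^2$ bounded and $\rho$ positive and integrable [15]. The grand-canonical partition function satisfies [17]

$$L^{-1}\log\mathcal Z\longrightarrow-\frac1{2\pi}\int du\,\log(1-\vartheta).\tag{4}$$

We write $D=\int\rho$ for the density and $s_{\rm th}=-\int\rho_t[\vartheta\log\vartheta+(1-\vartheta)\log(1-\vartheta)]$ for the entropy density.

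We treat two kinds of thermal state.

* A *Gibbs state* is an eigenstate drawn with probability $e^{-\beta(E_\lambda-\eta N)}/\mathcal Z$.
* The *smooth state* has labels $\lfloor L\int_0^{u_j}\rho_t\rfloor$, where $L\int_{-\infty}^{u_j}\rho=j-\frac12$ and $1\le j\le DL$. This is the counting-function discretisation of Ref. [6], rounded to an exact eigenstate as in Refs. [8,10].

**Lemma 1.** *The smooth state is regular for some $C_0$. A Gibbs state is regular with probability tending to one as $L\to\infty$ and then $C_0\to\infty$. For each integer $r\ne0$,*

$$\frac1L\sum_{a\in A,\ a+r\notin A}\delta_{\lambda_a}\longrightarrow\rho_t\,c_r\,du,\qquad c_r=\begin{cases}\vartheta(1-\vartheta)&\text{(Gibbs)},\\ \min\{\vartheta,\,1-\vartheta,\,\mathrm{dist}(r\vartheta,\mathbb Z)\}&\text{(smooth)},\end{cases}$$

*weakly, and in probability in the Gibbs case.*

The proof is in App. B.

## III. Correlations and form factors

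Let $\mu$ run over the $(N-1)$-particle eigenstates, with label sets $B$, and put $w_{\lambda\mu}=|\langle\mu|\Psi(0)|\lambda\rangle|^2$. With $P$ the total momentum,

$$\langle\lambda|\Psi^\dagger(x,t)\Psi(0,0)|\lambda\rangle=\sum_\mu w_{\lambda\mu}\,e^{i(E_\lambda-E_\mu-\eta)t-i(P_\lambda-P_\mu)x}.$$

Since $\sum_\mu w_{\lambda\mu}=N/L$, the *spectral weight* $\mathbb P_\lambda(\mu)=Lw_{\lambda\mu}/N$ is a probability distribution. Discarding a set of intermediate states changes the correlator by at most $N/L$ times its weight, with equality at $x=t=0$. For Gibbs states, weights are also averaged over $\lambda$.

We use the following version of the determinant formula of Refs. [4,18], derived in App. A:

$$w_{\lambda\mu}=W\,\frac{\big|\det[\,X_a(\mu_b)\ |\ 1\,]\big|^2}{\det\mathbb M(\lambda)\,\det\mathbb M(\mu)}.\tag{5}$$

The matrix in the numerator has rows $a\in A$, columns $b\in B$, and one further column of ones. With $\lambda_{jk}=\lambda_j-\lambda_k$, the Gaudin matrix is $\mathbb M_{jk}=2\pi z_\lambda'(\lambda_j)\delta_{jk}-K(\lambda_{jk})$, and

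$$X_a(v)=\frac{1-e^{2\pi iz_\lambda(v)}}{v-\lambda_a}-\frac1{v-\lambda_a+i\gamma}+\frac{e^{2\pi iz_\lambda(v)}}{v-\lambda_a-i\gamma},$$

$$W=\frac{\prod_{a,b}\big(1+(\lambda_a-\mu_b)^2/\gamma^2\big)}{\prod_{j<k}(1+\lambda_{jk}^2/\gamma^2)\prod_{j<k}(1+\mu_{jk}^2/\gamma^2)}.$$

The *shift function* of the pair is $F=z_\lambda-z_\mu$.

### A. Strongly repulsive case

At $\gamma=\infty$ we have $F=\pm\frac12$, $W=1$, $\mathbb M=L$ and $X_a(\mu_b)=2/(\mu_b-\lambda_a)$. Equation (5) is then the usual Cauchy formula [2,8].

### B. Finite coupling

At finite $\gamma$, both $F$ and $\log W$ are sums over extensively many rapidities and could be large. The next lemma, proved in App. A, excludes this for the states that carry the weight.

**Lemma 2.** *Let $\lambda$ be regular and $0<\gamma\le\infty$. For every large $M$ there is a set $\mathcal E_M$ of intermediate states, with $\mathbb P_\lambda(\mathcal E_M)\ge1-C/M$, on which*

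1. *$E_\mu\le ML$ and $W\le L^{C_M}$;*
2. *$|F'|+|F''|\le C_M$ on $\mathbb R$, and $|F(u)|\le C_M\log L$ for $|u|\le L$;*
3. *$\int_0^1\sin^4(\pi F(u))\,du\ge1/C_M$.*

*Here $C_M$ may depend on $M$, while $C$ does not.*

## IV. Beyond the two-spinon program

Let $\varphi(s)=\int_0^1e^{2\pi ist}dt$ and $h(z)=-|z|^2\log|z|^2$. For real $\nu$ and integer $r\ne0$, define

$$H(\nu)=\sum_{b\in\mathbb Z}h\big(\varphi(b+\nu)\big),$$

$$J_\nu(r)=H(\nu)-\frac12\sum_{b<b'}h\Big(\varphi(b+\nu)\varphi(b'-r+\nu)-\varphi(b'+\nu)\varphi(b-r+\nu)\Big).$$

Both are continuous and 1-periodic in $\nu$. Our main result expresses the logarithm of a relevant form factor as a pair interaction between the occupied and the empty labels of $\lambda$.

**Theorem 1.** *Let $0<\gamma\le\infty$ and set*

$$\Sigma(\lambda,\mu)=\sum_{a\in A}\ \sum_{a'\in\mathbb Z\setminus A}J_{F(\lambda_a)}(a'-a).$$

*For every $\epsilon>0$, uniformly over regular states $\lambda$,*

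$$\mathbb P_\lambda\Big(\big|\log w_{\lambda\mu}+\Sigma(\lambda,\mu)\big|>\epsilon L\Big)\longrightarrow0\qquad(L\to\infty).$$

The proof occupies Secs. IV A–C. We first solve a periodic cell with constant shift. We then bound the form factor by free-fermion amplitudes, and compare these with a product of cells.

### A. Entropy of a cell

For $a,b\in\mathbb Z_\ell$, let

$$V_{ab}=\varphi_\ell(b-a+\nu),\qquad\varphi_\ell(s)=\frac1\ell\sum_{t=0}^{\ell-1}e^{2\pi ist/\ell}.$$

This circulant matrix has eigenvalues $e^{2\pi i\nu t/\ell}$, so it is unitary. For $A\subset\mathbb Z_\ell$, the squared minors $|\det V_{A,B}|^2$ therefore form a probability distribution in $B$. It is determinantal [19]: the probability that $B\supset T$ is $\det\Pi_{T,T}$, where $\Pi_{bb'}=\sum_{a\in A}\bar V_{ab}V_{ab'}$. Let $S_\nu(A)$ be its Shannon entropy.

**Lemma 3.** *We have*

$$S_\nu(A)=\sum_{a\in A}\sum_{a'\notin A}J_{\ell,\nu}(a'-a),\qquad|J_{\ell,\nu}(r)|\le C|r|^{-3/2}\quad(0<|r|\le\ell/2),\tag{6}$$

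*where $J_{\ell,\nu}(r)\to J_\nu(r)$ uniformly in $\nu$ as $\ell\to\infty$. Moreover $\sum_{r\ne0}J_\nu(r)=H(\nu)$, and*

$$S_\nu(A)\ge\pi^{-4}\sin^4(\pi\nu)\ \#\{a\in A:a+1\notin A\}.\tag{7}$$

*Proof.* Shifting $\nu$ by one permutes the columns, and all entropies vanish at integer $\nu$. So take $0<\nu<1$. Then

$$V_{ab}=\frac{1-e^{2\pi i\nu}}{\ell}\,\frac{x_a}{x_a-y_b},\qquad x_a=e^{2\pi ia/\ell},\quad y_b=e^{2\pi i(b+\nu)/\ell}.$$

By Cauchy's formula, $\log|\det V_{A,B}|^2$ is a polynomial of total degree two in the occupation numbers $n_a$ of $A$ and $n_b'$ of $B$. Since $\Pi$ is linear in the $n_a$, the mean of $n_b'$ is linear in them and the mean of $n'_bn'_{b'}$ is quadratic. Hence $S_\nu$ is a quadratic polynomial in the $n_a$. It is invariant under cyclic shifts and vanishes on the empty set, so

$$S_\nu(A)=H_\ell\sum_an_a-\sum_{a\ne a'}J_{\ell,\nu}(a'-a)\,n_an_{a'},$$

with $H_\ell=S_\nu(\{0\})$ and $J_{\ell,\nu}(r)=H_\ell-\frac12S_\nu(\{0,r\})$. The full set has zero entropy. This gives $\sum_{r\neq0}J_{\ell,\nu}(r)=H_\ell$, and with it the identity in (6).

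With $\alpha=V_{0b}V_{rb'}$ and $\alpha'=V_{0b'}V_{rb}$,

$$4J_{\ell,\nu}(r)=\sum_{b,b'}\big[h(\alpha)+h(\alpha')-h(\alpha-\alpha')\big].$$

As $|\nabla h(z)|\le C|z|^{7/8}$ for $|z|\le2$, each bracket is at most $C|\alpha\alpha'|^{7/8}$ in modulus. Also $|V_{ab}|\le C/(1+\mathrm{dist}(b-a,\ell\mathbb Z))$. Therefore

$$|J_{\ell,\nu}(r)|\le C\Big(\sum_b|V_{0b}V_{rb}|^{7/8}\Big)^2\le C|r|^{-3/2}.$$

Dominated convergence now gives the limit and the sum rule for $J_\nu$.

Finally, Hadamard's inequality gives $|\det V_{A,B}|^2\le\prod_{b\in B}\Pi_{bb}$, so

$$S_\nu(A)\ge-\sum_b\Pi_{bb}\log\Pi_{bb}\ge\sum_b\Pi_{bb}(1-\Pi_{bb})=\sum_{a\in A,\,a'\notin A}\sum_b|V_{ab}V_{a'b}|^2 .$$

Keeping only the terms with $a'=a+1$ and $b=a$ yields (7). ∎

### B. Discretisation

Fix $M$ and a regular $\lambda$, and let $\mu\in\mathcal E_M$. Constants may now depend on $M$. Divide $\mathbb Z$ into cells of $\ell=\lceil L^{1/8}\rceil$ consecutive labels. The *window* is the union of the cells that meet $[-L\log L,L\log L]$.

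By (2) and Lemma 2, the first two derivatives of $a\mapsto F(z_\lambda^{-1}(a))$ are $O(1/L)$ and $O(1/L^2)$. Round its values at the multiples of $\lceil\sqrt L\rceil$ to $\mathbb Z/L$ and interpolate linearly. This gives a *profile* $\nu$ on the window with

$$|\nu(a)-F(\lambda_a)|\le C/L,\qquad|\nu'|\le C/L,\qquad|\nu|\le C\log L.$$

There are $O(\sqrt L\log L)$ nodes, so at most $e^{L^{0.6}}$ profiles occur. We now bound $w_{\lambda\mu}$ by a function of $\nu$ and $B$ alone.

The matrix $K(\lambda_{jk})$ is positive semidefinite. Hence $K(\lambda_{jk})/2\pi z'_\lambda(\lambda_j)$ has nonnegative eigenvalues. Its trace is bounded and its row sums are at most $1-1/C$. Thus $\det\mathbb M(\lambda)\ge C^{-1}\prod_a2\pi z_\lambda'(\lambda_a)$, and likewise for $\mu$. Expanding (5) along the last column gives

$$\sqrt{w_{\lambda\mu}}\le L^C\sum_{a\in A}|\det Y_{A\setminus a,\,B}|,\qquad Y_{ab}=\frac{iX_a(\mu_b)}{2\pi\sqrt{z_\lambda'(\lambda_a)z_\mu'(\mu_b)}}.$$

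Put $s=z_\lambda(\mu_b)-a=b-a+F(\mu_b)$. By (2), $|s|$ is comparable to $L|\mu_b-\lambda_a|$. The last two terms of $X_a$ contribute $O(1/(L+|s|))$ to $Y_{ab}$. The first contributes $\varphi(s)$ times

$$\frac{s}{(\mu_b-\lambda_a)\sqrt{z_\lambda'(\lambda_a)z_\mu'(\mu_b)}}=1+O\Big(\min\Big\{1,\frac{1+|s|}L\Big\}\Big).$$

Next, $s_0=b-a+\nu(a)$ satisfies $|s-s_0|\le C(1+|s|)/L$, and $|\varphi(s)|+|\varphi'(s)|\le C/(1+|s|)$. With $U_{ab}=\varphi(b-a+\nu(a))$ we obtain

$$|Y_{ab}-U_{ab}|\le\frac C{L+|s_0|}\le e_b:=\frac{C\log L}{L+|b|}.$$

The energy bound in Lemma 2 lets us restrict all labels to $|b|\le L^2$. Then $\sum_be_b\le C\log^2L$.

Expand each minor of $U+(Y-U)$ by Laplace's rule, and bound the minors of $Y-U$ by Hadamard's inequality. The result is

$$\sqrt{w_{\lambda\mu}}\le\Phi_\nu(B):=\sum_{S,T}\omega_{ST}\,\mathbf 1_{T\subset B}\,|\psi_S(B\setminus T)|,\qquad\psi_S(B')=\det U_{A\setminus S,\,B'}.\tag{8}$$

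Here $S\subset A$, $|S|=k+1$, $|T|=k\ge0$, and $\omega_{ST}=L^C(k+1)k^{k/2}\prod_{b\in T}e_b$. The coefficients of order $k$ sum to at most $L^C(CL\log^2L/k^{3/2})^k$. Therefore

$$\sum_{S,T}\omega_{ST}\le e^{L^{0.7}},\qquad\sum_{|T|>L^{0.8}}\omega_{ST}\le e^{-L^{0.8}}.\tag{9}$$

### C. Concentration of the form factors

Fix a profile. For the $i$th cell, let $A_i$ be the part of $A$ inside it and $\nu_i$ the value of $\nu$ at its first site. Put

$$\Sigma_\nu=\sum_iS_{\nu_i}(A_i),\qquad\delta=L^{0.95}.$$

Call a function $\psi$ of $B$ *$(j,\kappa)$-flat* if $\psi=\psi'+\psi''$, where

$$|\psi'|^2\le e^{-\Sigma_\nu+j\delta},\qquad\#\,\mathrm{supp}\,\psi'\le e^{\Sigma_\nu+j\delta},\qquad\|\psi''\|_2\le\kappa.$$

This property depends only on $|\psi|$. We view such functions as vectors in the fermionic Fock space of the modes $|b|\le L^2$.

*Independent cells.* Let $U^0$ be block diagonal on the window, with $i$th block the matrix $V$ at shift $\nu_i$. Put $\psi^0(B)=\det U^0_{A,B}$. Under the distribution $|\psi^0|^2$, the variable $-\log|\psi^0|^2$ has mean $\Sigma_\nu$ and is a sum of $O(L\log L/\ell)$ independent nonnegative terms. A cell has at most $2^\ell$ configurations, so each term exceeds $\ell\log2+t$ with probability at most $e^{-t}$. By Bernstein's inequality, a deviation larger than $\delta$ has probability at most

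$$2\exp\Big(-\frac{\delta^2}{C\ell L\log L}\Big)\le e^{-4L^{3/4}}.$$

Hence $\psi^0$ is $(1,e^{-2L^{3/4}})$-flat.

*Joining the cells.* Before truncation to $|b|\le L^2$, the rows $U_a$ are unit vectors by Parseval's identity. Replacing $\nu(a)$ by $\nu_i$ moves them by $O(\ell/L)$.

Suppose that $a-\nu_i$ lies in the cell of $a$, at distance $d\ge2$ from its nearer end. On the labels $b$ with $|b-a+\nu_i|<d$, the functions $\varphi_\ell$ and $\varphi$ differ by $O(1/\ell)$. On the remaining labels both rows have squared norm $O(1/d)$. Only $O(\log L)$ sites per cell fail the assumption. Summing over sites and cells gives

$$\sum_{a\in A}\|U_a-U^0_a\|^2\le CL\log^2L/\ell.\tag{10}$$

Let $|S|\le L^{0.8}+1$ and $\psi_S\ne0$. The vector $\psi_S$ is the wedge product of the rows $U_a$ with $a\in A\setminus S$. It is therefore a normalised Slater state times a number of modulus at most one.

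Let $\chi_j$ be the principal angles between the span of these rows and the span of the corresponding orthonormal rows $U_a^0$. The sum $\sum_j\sin^2\chi_j$ equals the sum of the squared distances of those $U_a^0$ from the first span, so it is bounded by (10). Rotating through these angles [20] gives a unitary $e^Z$ that maps the second span onto the first, with trace norm

$$\|Z\|_1=2\sum_j\chi_j\le\pi\Big(N\sum_j\sin^2\chi_j\Big)^{1/2}\le CL^{15/16}\log L.$$

The second quantisation $\hat Z$ has operator norm at most $\|Z\|_1$. Up to the scalar factor,

$$\psi_S=e^{\hat Z}\prod_{a\in S}\hat c(U^0_a)\,\psi^0,$$

where $\hat c(U_a^0)$ annihilates the mode $U_a^0$.

Truncate the exponential series at order $n=\lceil L^{0.94}\rceil$. The error is at most $e^{-n}$. The operator that now acts on $\psi^0$ has norm at most 2 and changes at most $3n$ occupation numbers. It connects each configuration to at most $(2L^2+2)^{3n}\le e^{\delta/8}$ others. Applying it separately to the two parts of $\psi^0$ shows that $\psi_S$ is $(2,3e^{-2L^{3/4}})$-flat.

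*Conclusion of the proof.* There are at most $e^\delta$ terms in (8) with $|T|\le L^{0.8}$, and $\|\psi_S\|_2\le1$ for every $S$. By (9), $\Phi_\nu=\Phi'+\Phi''$ is $(3,e^{-L^{3/4}})$-flat. Now consider the states $\mu\in\mathcal E_M$ with profile $\nu$.

* If $w_{\lambda\mu}>e^{-\Sigma_\nu+4\delta}$, then $\sqrt{w_{\lambda\mu}}\le2|\Phi''(B)|$. These terms sum to at most $4e^{-2L^{3/4}}$.
* The terms with $w_{\lambda\mu}<e^{-\Sigma_\nu-4\delta}$ sum to at most $e^{-\delta}$ on the support of $\Phi'$, and to at most $e^{-2L^{3/4}}$ outside it.

Summing over the profiles, we find $|\log w_{\lambda\mu}+\Sigma_\nu|\le4\delta$ on $\mathcal E_M$, apart from a set of weight $o(1)$.

It remains to check that, uniformly on $\mathcal E_M$,

$$\Sigma_\nu=\Sigma(\lambda,\mu)+o(L).\tag{11}$$

By (6), pairs at distance greater than $r_0$ contribute $O(Lr_0^{-1/2})$ to either side. For fixed $r_0$, only $o(L)$ labels lie within $r_0$ of a cell boundary. For all other labels, $J_{\ell,\nu_i}(r)-J_{F(\lambda_a)}(r)\to0$ uniformly for $|r|\le r_0$. This proves (11). Letting $M\to\infty$ proves Theorem 1. ∎

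### D. Scaling

We now evaluate the exponent in equilibrium.

**Theorem 2.** *Let $0<\gamma\le\infty$ and $0<\beta<\infty$, and let $\lambda$ be a Gibbs state or the smooth state. With $c_r$ as in Lemma 1, define*

$$m=\int du\,\rho_t(u)\sum_{r\ne0}c_r(u)\,J_{F(u)}(r).\tag{12}$$

*Then $L^{-1}\log w_{\lambda\mu}+m\to0$ in probability under the spectral weight. For every $\epsilon>0$ there is $\kappa>0$ such that, for large $L$, the states with $m<\kappa$ have weight at most $\epsilon$. For Gibbs states, (12) equals (1), and*

$$m\le m_*:=H(\tfrac12)\int du\,\rho(1-\vartheta)<0.571\,s_{\rm th},\tag{13}$$

*with $m=m_*$ at $\gamma=\infty$.*

The constant is

$$H(\tfrac12)=\frac{16}{\pi^2}\sum_{n=1,3,5,\dots}\frac{\log(\pi n/2)}{n^2}=24\log\mathcal A-2\gamma_E-\frac{14}3\log2\approx1.581,$$

where $\mathcal A$ is Glaisher's constant and $\gamma_E$ is Euler's. The closed form follows from $\zeta'(2)=\frac{\pi^2}6(\gamma_E+\log2\pi-12\log\mathcal A)$.

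*Proof.* On $\mathcal E_M$, the functions $u\mapsto J_{F(u)}(r)$ are equicontinuous and bounded by $C|r|^{-3/2}$. Lemma 1 therefore gives $\Sigma/L-m\to0$, and Theorem 1 gives the first claim. In the same way, (7) and (11) imply

$$m\ge\pi^{-4}\int du\,\rho_t\,c_1\sin^4(\pi F)-o(1).$$

Since $\rho_tc_1$ is continuous and positive, item 3 of Lemma 2 gives the second claim. Formula (1) follows from $\sum_rJ_\nu(r)=H(\nu)$.

For (13) we show that $H(\nu)\le H(\frac12)$. Write $\nu=\frac12+t$ with $|t|\le\frac12$. Nonnegativity of the relative entropy with respect to the weights at $\nu=\frac12$ gives

$$H(\nu)\le2\log\frac\pi2+\frac2{\pi^2}\sum_{x=3/2,\,5/2,\dots}\log(2x)\cos^2(\pi t)\Big[\frac1{(x+t)^2}+\frac1{(x-t)^2}\Big],$$

with equality at $t=0$. The bracket is at most $2x^{-2}(1-t^2/x^2)^{-3}$, while $\cos\pi t\le1-4t^2\le(1-t^2/x^2)^3$. So each term is largest at $t=0$. Finally, the binary entropy is at least $4\log2\cdot\vartheta(1-\vartheta)$, and $H(\frac12)/(4\log2)<0.571$. ∎

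Following Refs. [5,6], a *two-spinon state with $n$ particle-hole pairs* is obtained from an $(N+1)$-particle reference state by removing $n+2$ labels and adding $n$ new ones.

**Corollary.** *In the setting of Theorem 2, let $\epsilon>0$. The sets and reference states below may depend arbitrarily on $\lambda$.*

1. *There is $\kappa>0$ such that, for large $L$, every set of at most $e^{\kappa L}$ intermediate states has weight at most $\epsilon$.*
2. *There is $\kappa>0$ such that, for large $L$, the two-spinon states with at most $\kappa L$ pairs have total weight at most $\epsilon$.*
3. *For Gibbs states, the $e^{(m_*+\epsilon)L}$ largest terms have weight $1-o(1)$.*
4. *At $\gamma=\infty$ the exponent (12) is a constant. The $e^{(m+\epsilon)L}$ largest terms have weight $1-o(1)$, and any $e^{(m-\epsilon)L}$ terms have weight $o(1)$.*

*Proof.* Items 1, 3 and 4 follow from Theorem 2 by counting: $n$ terms below a level $w$ sum to at most $nw$, and at most $N/(Lw)$ terms exceed it.

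For item 2, restrict to regular $\lambda$ and to $\mathcal E_M$, where $\sum_{b\in B}(b/L)^2\le C_ML$ by (2). For $\kappa<1$, the number of choices for at most $\kappa L$ added labels is bounded by

$$\kappa^{-\kappa L}e^{\kappa C_ML}\prod_{b\in\mathbb Z}\big(1+\kappa e^{-\kappa b^2/L^2}\big)\le e^{C'_M\sqrt\kappa\,L}.$$

The removed labels can be chosen in $\sum_{j\le\kappa L+2}\binom{N+1}j\le e^{C\sqrt\kappa L}$ ways. For small $\kappa$, item 1 applies. ∎

For the Tonks–Girardeau gas in the Gibbs ensemble, $m=H(\frac12)\beta^{-1}\partial_\eta D$. The relevant form factors are thus $e^{-\xi N+o(N)}$, with

$$\xi(\beta)=\frac{H(\frac12)}\beta\,\partial_\eta\log D\ \sim\ \frac{H(\frac12)}{2\beta\eta}\qquad(\beta\to\infty,\ \eta>0).$$

The rate is linear in the temperature and positive at every finite $\beta$. It is not the quantity fitted by $2e^{-\beta}$ in Ref. [6], which describes a prefactor evaluated on unrounded rapidities.

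## V. Conclusions

We have found the exponent of the form factors that carry the field-field correlator, for all repulsive couplings and all regular eigenstates. In equilibrium it is positive, so exponentially many states and extensively many particle-hole pairs are needed. A decrease of individual form factors as pairs are added therefore cannot justify a fixed truncation at large $L$. In the Gibbs ensemble, fewer than $e^{0.571\,s_{\rm th}L}$ states suffice.

The exponent depends on the pair statistics of the labels and not on the root density alone. For instance, grouping the occupied labels into long runs makes $\Sigma=o(L)$. Numerical data for smooth states, such as those of Ref. [10], should be compared with (12) rather than (1).

At finite coupling we have not determined the distribution of $F$, nor whether $m$ concentrates at a single value. Our results also do not address whether a rescaled two-spinon sum approximates the shape of the correlator.

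## Appendix A: Sum rules and the shift function

### 1. Algebraic Bethe ansatz

Let $\gamma<\infty$. We use the standard formulas of Refs. [2,18,21]. The entries $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ of the monodromy matrix obey $\mathsf C(u)^\dagger=\mathsf B(\bar u)$. Write $|v)=\prod_k\mathsf B(v_k)|0\rangle$ for unnormalised Bethe vectors. On an eigenstate, $\mathsf T=\mathsf A+\mathsf D$ has the eigenvalue

$$\tau_\lambda(u)=\frac{e^{-iuL/2}Q(u+i\gamma)+e^{iuL/2}Q(u-i\gamma)}{Q(u)},\qquad Q(u)=\prod_j(u-\lambda_j).$$

Put $t_j=\partial\tau_\lambda/\partial\lambda_j$ and $\sigma_j=e^{-i\lambda_jL/2}\prod_{k\ne j}(1+i\gamma/\lambda_{jk})$. Superscripts will denote omitted rapidities. After use of the Bethe equations, the standard actions read

$$\Psi(0)|\lambda)=-i\sqrt\gamma\sum_j\sigma_j|\lambda^j),$$

$$\mathsf T(u)|\lambda^j)=\big[\tau_\lambda(u)-(u-\lambda_j)t_j(u)\big]|\lambda^j)+\sum_{k\ne j}\frac{\gamma\sigma_k\lambda_{jk}K(\lambda_{jk})}{u-\lambda_k}|u,\lambda^{jk}),$$

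$$\mathsf C(u)|\lambda)=\sum_j\sigma_j(u-\lambda_j)t_j(u)|\lambda^j)+\sum_{j<k}\frac{\gamma\sigma_j\sigma_k\lambda_{jk}^2K(\lambda_{jk})}{(u-\lambda_j)(u-\lambda_k)}|u,\lambda^{jk}).$$

Comparing them gives

$$\big[\tau_\lambda(u)-\mathsf T(u)\big]\Psi(0)|\lambda)=-i\sqrt\gamma\,\mathsf C(u)|\lambda).\tag{A1}$$

Slavnov's formula [21] states that, for arbitrary $v$ and up to a phase independent of $v$,

$$(\lambda|v)=\frac{\det[Q(v_k)t_j(v_k)]}{\prod_{j<k}\lambda_{jk}v_{jk}}.\tag{A2}$$

At $v_k=\lambda_k$, the $k$th column becomes $\gamma\sigma_kQ'(\lambda_k)\mathbb M_{jk}$. In particular, $(\lambda|\lambda)=\gamma^N\det\mathbb M\prod_{j<k}(1+\gamma^2/\lambda_{jk}^2)$.

By (A1), $|\tau_\lambda(v)-\tau_\mu(v)|\,|(\mu|\Psi(0)|\lambda)|=\sqrt\gamma\,|(\lambda|v,\mu)|$. Letting $v\to i\infty$ in (A2) gives

$$|(\mu|\Psi(0)|\lambda)|=\sqrt\gamma\,\frac{|\det[\,Q(\mu_b)t_a(\mu_b)\ |\ 1\,]|}{\prod_{j<k}|\lambda_{jk}|\prod_{j<k}|\mu_{jk}|}.$$

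Since $Q(v)t_a(v)=e^{-ivL/2}Q(v+i\gamma)X_a(v)$, squaring and dividing by the norms proves (5).

### 2. Two sum rules

Let $p(u)=\mathbb M^{-1}t(u)$. Cramer's rule applied to (A2) gives

$$\frac{(\lambda|v,\lambda^j)}{(\lambda|\lambda)}=\frac{(v-\lambda_j)p_j(v)}{\gamma\sigma_j},$$

$$\frac{(\lambda|v,u,\lambda^{jk})}{(\lambda|\lambda)}=\frac{p_j(v)p_k(u)-p_k(v)p_j(u)}{\gamma^2\sigma_j\sigma_k(u-v)\lambda_{jk}}\prod_{i=j,k}(v-\lambda_i)(u-\lambda_i).$$

Take the scalar product of (A1) with $\Psi(0)|\lambda)$, and then with itself. With $v=\bar u$ and $u=x+iy$, we obtain the exact identities

$$\sum_\mu w_{\lambda\mu}(\tau_\lambda-\tau_\mu)=\sum_j(u-\lambda_j)p_j,\tag{A3}$$

$$\sum_\mu w_{\lambda\mu}|\tau_\lambda-\tau_\mu|^2=\sum_j|u-\lambda_j|^2t_j\bar p_j+\frac1y\sum_{j<k}\lambda_{jk}K(\lambda_{jk})(\bar u-\lambda_j)(\bar u-\lambda_k)\,\mathrm{Im}(\bar p_jp_k).\tag{A4}$$

Let $\lambda$ be regular and $y\ge\gamma/8$. Put $\Theta_\lambda=e^{iuL}Q(u-i\gamma)/Q(u+i\gamma)$, so that $|\Theta_\lambda|\le e^{-Ly}$, and let $d_j=1+|\lambda_j|$. Then $u-\lambda_j=u[1+O(d_j/y)]$ and

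$$\frac{t_j}{\tau_\lambda}=\frac{i\gamma}{(u-\lambda_j)(u-\lambda_j+i\gamma)}\,\frac{1-\Theta_{\lambda^j}}{1+\Theta_\lambda}=\frac{i\gamma}{u^2}\big[1+O(d_j^2/y)\big].$$

The matrix $\mathbb M$ is $L$ plus a weighted graph Laplacian, so $L\mathbb M^{-1}$ is doubly stochastic. Hence

$$\frac{p_j}{\tau_\lambda}=\frac{i\gamma}{Lu^2}\big[1+O(\tilde d_j/y)\big],\qquad\tilde d_j=\sum_kL(\mathbb M^{-1})_{jk}d_k^2,\qquad\sum_jd_j^4\tilde d_j\le2\sum_jd_j^6\le CL.$$

Since $|\lambda_{jk}K(\lambda_{jk})|\le1$, the last term of (A4) is $O(|\tau_\lambda|^2/y|u|^2)$. Thus $\frac u{i\gamma}(1-\tau_\mu/\tau_\lambda)$ has mean $1+O(1/y)$ and mean squared modulus $1+O(1/y)$ under $\mathbb P_\lambda$.

Now define

$$R(u)=\prod_b\frac{u-\mu_b+i\gamma}{u-\mu_b}\prod_a\frac{u-\lambda_a}{u-\lambda_a+i\gamma}=\frac{\tau_\mu}{\tau_\lambda}\,\frac{1+\Theta_\lambda}{1+\Theta_\mu}.$$

If all rapidities are at most $L$ in modulus, each rational factor in $\Theta_\lambda$ and $\Theta_\mu$ has modulus at most one and lies within $CL/|u|$ of one. Then $|\Theta_\lambda-\Theta_\mu|\le CL^2e^{-Ly}/|u|$. We conclude that

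$$\sum_{\mu:\ \max|\mu_b|\le L}\mathbb P_\lambda(\mu)\,\Big|\frac u{i\gamma}\big(1-R(u)\big)-1\Big|^2\le\frac Cy\qquad(y\ge\gamma/8).\tag{A5}$$

### 3. Proof of Lemma 2

The wave function of $\Psi(x)|\lambda\rangle$ is $\sqrt N$ times that of $\lambda$ with one coordinate fixed at $x$. Integrate its energy form over $x$. The result is at most $NE_\lambda$, because the omitted terms of the $N$-particle form are nonnegative. By translation invariance,

$$\sum_\mu\mathbb P_\lambda(\mu)E_\mu\le E_\lambda\le CL.$$

At $\gamma=\infty$, Markov's inequality finishes the proof.

For finite $\gamma$, take $\gamma\le M\le L$ and put $I(y)=\int dx\,|R(x+iy)-1|^2$. Define $\mathcal E_M$ by

$$E_\mu\le ML,\qquad I(\gamma/8)\le M,\qquad\int_{\gamma/4}^{L^2}I(y)\,dy\le M\log L,\qquad|R(iM)|\le1-\frac\gamma{2M}.$$

On the first of these events, (A5) bounds the mean of $I(y)$ by $C/y$. Markov's inequality, together with (A5) at $u=iM$, gives $\mathbb P_\lambda(\mathcal E_M)\ge1-C/M$.

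The function $R-1$ belongs to the Hardy space of the half-plane $y>\gamma/8$. On $\mathcal E_M$ we therefore have $I(y)\le M$ and $|R-1|^2\le M/[4\pi(y-\gamma/8)]$. As $R$ has no zeros there, $g=\log|R|$ is harmonic. It satisfies $g\le C_M$ for $y\ge\gamma/6$, and $g\ge-\log2$ for $y\ge M+\gamma/8$. Harnack's inequality for $C_M-g$ bounds $g$ from below for $y\ge\gamma/4$. In that region, $|g|\le C_M|R-1|$.

Let $q(k)=\sum_be^{-ik\mu_b}-\sum_ae^{-ik\lambda_a}$. Then

$$g(x+iy)=\frac12\int dk\,q(k)\,e^{ikx-y|k|}\,\frac{1-e^{-\gamma|k|}}{|k|},\qquad F'(x)=-\frac1{2\pi}\int dk\,q(k)\,e^{ikx-\gamma|k|}.\tag{A6}$$

Since $(1-e^{-\gamma|k|})^2/k^2\ge C^{-1}e^{-\gamma|k|/2}$, Plancherel's theorem gives

$$\int dk\,|q|^2e^{-s|k|}\le C_M\,I(s/2-\gamma/4)\qquad(s\ge\gamma).\tag{A7}$$

The case $s=\gamma$ and the Cauchy–Schwarz inequality bound $F'$ and $F''$. Integrating (A7) over $\gamma\le s\le L^2$ gives

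$$\mathcal Q:=\int_0^\infty dk\,|q|^2\,\frac{e^{-\gamma k}-e^{-L^2k}}k\le C_M\log L.$$

Evaluating $\mathcal Q$ term by term, with all rapidities $O(\sqrt L)$, yields $\mathcal Q=\log W+\log(L^2/\gamma)+o(1)$. This bounds $W$. Similarly, the identity

$$\theta(x)=2\arctan(x/L^2)+2\int_0^\infty dk\,\sin(kx)\,\frac{e^{-\gamma k}-e^{-L^2k}}k$$

and the Cauchy–Schwarz inequality give $|F(u)|\le C+\pi^{-1}[\mathcal Q\log(L^2/\gamma)]^{1/2}$ for $|u|\le L$. Items 1 and 2 are proved.

Suppose that $\int_0^1\sin^4(\pi F)\to0$ along a sequence of pairs with $M$ fixed. By (A7), we may assume that $qe^{-\gamma|k|/2}$ converges weakly in $L^2(\mathbb R)$. By (A6), $F'$ then converges pointwise and boundedly to a real-analytic function. Along a subsequence, $F$ modulo integers converges uniformly on $[0,1]$, and the limit must be a constant integer.

The analytic limit of $F'$ therefore vanishes identically, and so does the weak limit. Then (A6) gives $g(iM)\to0$, which contradicts $|R(iM)|\le1-\gamma/2M$. This proves item 3. ∎

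## Appendix B: Thermal states

We prove Lemma 1, starting from two stability bounds. Suppose that $\lambda$ and $\lambda'$ solve the $N$-particle Bethe equations with real right-hand sides $a_j$ and $a_j'$. Subtract the equations at an index that maximises $\pm(\lambda_j-\lambda_j')$. Monotonicity of $\theta$ gives

$$\max_j|\lambda_j-\lambda_j'|\le\frac{2\pi}L\max_j|a_j-a_j'|.\tag{B1}$$

If only one label is changed, apply the same argument to the other indices. It shows that each of their rapidities moves by at most $2\pi/L$.

*Regularity of Gibbs states.* By (4) at the parameters $(\beta,\eta)$ and $(\beta/2,2\eta+1)$, the mean of $e^{\beta(E+N)/2}$ is $e^{O(L)}$. So the event $\mathcal T=\{E+N\le C_1L\}$ has probability $1-o(1)$ for some $C_1$.

Take a state in $\mathcal T$ that contains the label $a$. Move $a$ to any empty label $a'$ with $|a'|\le(C_1+1)L$; there are at least $L$ choices. By (2) and the second stability bound, the energy decreases by at least $a^2/L^2-C$. Each resulting state arises from at most $C_1L$ such moves. Hence

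$$\mathrm{Prob}(\mathcal T,\ a\in A)\le Ce^{-\beta a^2/L^2}.$$

This gives the bound on $\max|a|$ and, by Markov's inequality, the bound on the sixth moment.

*Pair statistics of Gibbs states.* The first equation in (3) implies

$$\beta(E_\lambda-\eta N)=\beta\sum_{a\in A}\varepsilon(\lambda_a)-\int du\,\log(1-\vartheta)\Big(z_\lambda'-\frac L{2\pi}\Big).\tag{B2}$$

Group the states in $\mathcal T$ with labels in the window according to their particle numbers in the cells of Sec. IV B. There are $e^{o(L)}$ classes. By (B1), the inverse counting functions within a class agree up to $O(\ell/L)$.

Let $u_a=z^{-1}(a)$ for one fixed member of a class. On the window, $\varepsilon$ and $\log(1-\vartheta)$ have derivatives $O(\log L)$. By (4) and (B2), each member therefore has Gibbs probability at most

$$e^{o(L)}\prod_{a\in A}\vartheta(u_a)\prod_{a\in\text{window}\setminus A}\big(1-\vartheta(u_a)\big).$$

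Let $f$ be Lipschitz with compact support. Under this product measure, the sums $\sum_af(u_a)n_a$ and $\sum_af(u_a)n_a(1-n_{a+r})$ depend on $O(L)$ independent variables. By the bounded-differences inequality, they deviate from their means by $\epsilon L$ with probability at most $2e^{-\epsilon^2L/C}$. This bound survives the factors $e^{o(L)}$. Thus, in Gibbs probability,

$$\sum_{a\in A}f(\lambda_a)=\int f\vartheta\,dz_\lambda+o(L),\qquad\sum_{a\in A,\ a+r\notin A}f(\lambda_a)=\int f\vartheta(1-\vartheta)\,dz_\lambda+o(L).\tag{B3}$$

The measures $L^{-1}\sum_a\delta_{\lambda_a}$ are tight on $\mathcal T$. By the first relation in (B3), any limit point $\tilde\rho$ solves $2\pi\tilde\rho=\vartheta(1+K*\tilde\rho)$. The finite number $\kappa=\sup|\tilde\rho-\rho|/\rho$ then obeys

$$\kappa\le\kappa\,\sup\frac{K*\rho}{1+K*\rho},$$

so $\tilde\rho=\rho$. Hence $N/L\to D$, which completes the proof of regularity, and $z_\lambda'/L\to\rho_t$. The second relation in (B3) now gives the claim.

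*The smooth state.* The labels are distinct because $\rho<\rho_t$. The points $u_j$ satisfy the Bethe equations up to $O(1)$ in the labels, so (B1) places the rapidities within $O(1/L)$ of them. The Gaussian decay of $\rho$ then gives regularity.

Define $u(a)$ by $L\int_0^{u(a)}\rho_t=a$, and put $G(a)=L\int_{-\infty}^{u(a)}\rho$. On bounded ranges of $u$, the label $a$ is occupied exactly when $[G(a),G(a+1))$ contains a half-odd integer. Here $G'=\vartheta$ and $G''=O(1/L)$. Locally, the occupations therefore record the visits of a circle rotation by $\vartheta$ to an arc of length $\vartheta$.

The function $\vartheta$ is analytic and nonconstant, so it is irrational for almost every $u$. By Weyl's equidistribution theorem, the local frequency of the event $\{a\in A,\ a+r\notin A\}$ is the length of the part of the arc not covered by its translate through $r\vartheta$. That length is $\min\{\vartheta,1-\vartheta,\mathrm{dist}(r\vartheta,\mathbb Z)\}$. Dominated convergence completes the proof. ∎

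## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

[3] F. Göhmann, K. K. Kozlowski, M. D. Minin and A. Weiße, arXiv:2611.08350.

[4] J.-S. Caux, P. Calabrese and N. A. Slavnov, J. Stat. Mech. P01008 (2007).

[5] M. Panfil and F. T. Sant'Ana, J. Stat. Mech. 073103 (2021).

[6] F. T. Sant'Ana and H. Liu, *Two-spinon effects on the thermal Tonks-Girardeau gas*, arXiv:2410.20929.

[7] D. Chernowitz and O. Gamayun, arXiv:2110.08194.

[8] F. H. L. Essler and A. J. J. M. de Klerk, Phys. Rev. X **14**, 031048 (2024).

[9] P. Orlov, R. Sharipov and E. Ilievski, arXiv:2605.08079.

[10] R. Senese and F. H. L. Essler, *Finite temperature single-particle Green's function in the Lieb-Liniger model*, arXiv:2508.17908.

[11] M. Gaudin, J. Physique **46**, 1027 (1985).

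[12] J.-M. Stéphan, S. Furukawa, G. Misguich and V. Pasquier, Phys. Rev. B **80**, 184421 (2009).

[13] M. A. Rajabpour, arXiv:2609.27909.

[14] A. Mészáros, *Limiting entropy of determinantal processes*, arXiv:1905.11459.

[15] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[16] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[17] T. C. Dorlas, J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).

[18] T. Kojima, V. E. Korepin and N. A. Slavnov, Commun. Math. Phys. **188**, 657 (1997).

[19] R. Lyons, Publ. Math. IHÉS **98**, 167 (2003).

[20] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[21] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989).
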